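# Sharp mixing rates for the entrance chain of the Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lelièvre, Ramil and Reygner proved that the successive entrance points of the Langevin dynamics into a $C^2$ domain form a positive Harris recurrent chain. We determine how fast this chain converges. For a compact boundary of Hölder regularity $k\in(3/2,3]$, the rate is $\exp(-cn^{2k/(k+3)})$, and this is optimal. Thus the chain is geometrically ergodic for $C^{2,1}$ boundaries, and can fail to be so in every lower Hölder class. For gradient forces no growth condition on the potential is needed. We also prove their recurrence theorem and Hill relation for $C^1$ boundaries, without their auxiliary integrability assumptions.

## 1. Introduction

### Setting

Let $X_t=(q_t,p_t)\in\mathbb R^{2d}$ solve
$$dq_t=p_t\,dt,\qquad dp_t=(F(q_t)-\gamma p_t)\,dt+\sigma\,dW_t,\qquad \sigma^2=2\gamma/\beta,$$
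with $\gamma,\beta>0$ and $F\in C^\infty$. Let $\mathcal L$ be the generator. We always assume the following, which is implied by (A1)–(A2) of [1].

**(A)** There is no explosion. There is a stationary probability $\mu$ with a continuous positive density $\rho$. From every starting point, the time averages of each bounded measurable $G$ converge almost surely to $\mu(G)$.

Let $O$ be an open set with nonempty $C^1$ boundary $\Sigma$. That is, $O=\{\phi<0\}$ and $\Sigma=\{\phi=0\}$, with $\phi\in C^1$ and $\nabla\phi\ne0$ on $\Sigma$. Let $\mathsf n$ be the outer normal and $d\Sigma$ the surface measure. Split $\Sigma\times\mathbb R^d$ into $\Gamma^+,\Gamma^-,\Gamma^0$ according to the sign of $p\cdot\mathsf n(q)$.

A *crossing* is a time at which $q_t\in\Sigma$. The *entrance times* $\tau_0<\tau_1<\cdots$ are the times $t\geq0$ with $X_t\in\Gamma^-$. The *entrance chain* is $Y_n=X_{\tau_n}$, with kernel $P$. Put
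$$j^\pm=1_{\Gamma^\pm}|p\cdot\mathsf n|\,\rho\,d\Sigma\,dp,\qquad j=j^-,\qquad Z=j(\Gamma^-).$$
When $Z<\infty$, put
$$\pi=j/Z,\qquad \operatorname{mix}(n)=\int\pi(dy)\,\|P^n(y,\cdot)-\pi\|,$$
where $\|\cdot\|$ is the total variation norm. All statements also hold for exits, on replacing $\phi$ by $-\phi$.

### Previous results

The best result I know on this chain is [1, Theorem 2.5]: the chain is positive Harris recurrent with invariant law $\pi$. Besides (A1)–(A2), it assumes that $\Sigma$ is $C^2$, that the flux is finite (assumption (C)), and that $(|F|+|p|)\rho+|\nabla_p\rho|$ is integrable (assumption (A3)). No rate of convergence is given.

The Hill relation for transition times [1, Corollary 2.13] also assumes $\mathbb E_\pi\tau_1<\infty$ (assumption (D)). This is verified there for a class of polynomially growing potentials.

The overdamped analogue, on a compact state space, is treated in [3]. McKean [6] and Lachal [7] computed the crossing laws of one-dimensional integrated Brownian motion. Ramil [4] recently constructed equilibrium measures and capacities between smooth sets for the Langevin process. I could not consult the full text of [4], which may overlap with Theorem 3 below. Niebel and Valentini [5] showed that $C^{1,1/2}$ is the sharp boundary regularity for the natural kinetic trace inequality with bounded velocities. I know of no earlier rate of convergence for the entrance chain.

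### New results

For $k=m+\eta$ with $m\in\{1,2\}$ and $0<\eta\le1$, say that $\Sigma$ has *regularity $k$* if it is $C^{m,\eta}$. In particular, a $C^2$ boundary has regularity 2 and a $C^3$ boundary has regularity 3.

When $\Sigma$ is compact, fix $r_0$ with $\Sigma\subset B(0,r_0)$, and put
$$D=B(0,r_0+2),\qquad\langle p\rangle=2+|p|.$$
The rates hold under either of two conditions.

**(G)** $F=-\nabla V$ and $\rho\propto e^{-\beta H}$, where $H=V(q)+|p|^2/2$.

**(L)** There are a $C^2$ function $\Psi\ge1$, a compact $K\subset\mathbb R^{2d}$ and $\theta,b>0$ such that
$$\mathcal L\Psi\le(b1_K-\theta1_D(q)\langle p\rangle^2)\Psi,\qquad \Psi\ge e^{\theta\langle p\rangle^2}\ \text{ on }D\times\mathbb R^d.$$

For example, (L) holds if $F=-\nabla V+F_1$ with $F_1$ bounded and $q\cdot\nabla V\ge c|q|^2-C$. Indeed, $\tilde H=H+\frac\gamma2q\cdot p+\frac{\gamma^2}4|q|^2$ satisfies
$$\mathcal L\tilde H=-\tfrac\gamma2|p|^2+\tfrac\gamma2q\cdot F+F_1\cdot p+\gamma d/\beta,$$
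so $\Psi=Ce^{\varepsilon\tilde H}$ works for small $\varepsilon$.

**Theorem 1 (rates).** *Let $\Sigma$ be compact of regularity $k\in(3/2,3]$, and assume (G) or (L). Put*
$$\alpha=\frac{2k}{k+3}.$$
*Then $Z<\infty$. There are $c,C>0$ and a locally bounded function $M$ on $\mathbb R^{2d}$ such that, for all $n$ and all $y=(q,p)\in\Gamma^-$,*
$$\|P^n(y,\cdot)-\pi\|\le M(y)\Big(1+\frac1{|p\cdot\mathsf n(q)|}\Big)e^{-cn^\alpha},\qquad \operatorname{mix}(n)\le Ce^{-cn^\alpha}.$$
*Under (L) one can take $M=C\Psi$.*

**Theorem 2 (optimality).** *Let $d\ge2$. In each case below there are a smooth convex potential satisfying (A) and (G), and a bounded domain whose boundary has regularity $k$, with the stated property.*

*(a) Given $k\in(3/2,3]$ and any sequence $\omega(n)\to\infty$: $\operatorname{mix}(n)\ge e^{-\omega(n)n^\alpha}$ for infinitely many $n$. For integer $k$ the boundary is $C^k$.*

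*(b) Given $k\in(1,3/2)$: for some $C$, $\operatorname{mix}(n)\ge n^{-C}$ for infinitely many $n$.*

For compact boundaries in the $C^2$ class of [1], the optimal rate is therefore $\exp(-cn^{4/5})$. Geometric ergodicity implies exponential decay of $\operatorname{mix}(n)$ [10]. It therefore holds for $C^{2,1}$ boundaries and can fail for $C^{2,\eta}$ boundaries, for every $\eta<1$. I do not treat rates for $k=3/2$ or for unbounded $\Sigma$.

**Theorem 3 (fewer hypotheses).** *Assume only (A), and that $\Sigma$ is $C^1$, possibly unbounded.*

*(i) The entrance chain is well defined from every $x\notin\Gamma^0$. It is aperiodic and Harris recurrent, with invariant measure $j$. It is positive recurrent if and only if $Z<\infty$.*

*(ii) For bounded measurable $G$,*
$$\int j(dy)\,\mathbb E_y\int_0^{\tau_1}G(X_t)\,dt=\mu(G).$$
*In particular, if $Z<\infty$ then $\mathbb E_\pi\tau_1=1/Z$, so assumption (D) is automatic.*

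*(iii) Let $O=O_A\cup O_B$, with $O_A,O_B$ nonempty, open and with disjoint closures. Let $\mathcal A,\mathcal B$ be the corresponding parts of $\Gamma^-$. Let $s_0<s_0'<s_1<\cdots$ be the alternating first hitting times of $\mathcal A$ and $\mathcal B$. For bounded measurable $G$, almost surely from every $x\notin\Gamma^0$,*
$$\lim_{N\to\infty}\frac1N\sum_{l<N}\int_{s_l}^{s_l'}G(X_t)\,dt=\frac{\int_{\mathcal A}j(dy)\,\mathbb E_y\int_0^{\tau_1}G(X_t)\,dt}{\int_{\mathcal A}j(dy)\,P(y,\mathcal B)}.$$
*The numerator is finite and the denominator lies in $(0,\infty]$.*

Part (iii) is the Hill relation with (A3), (C) and (D) all removed.

The main step towards Theorem 1 is Proposition 7, an exponential inequality that bounds a weighted count of entrances by the *clock*
$$A_t=\int_0^t1_D(q_s)\langle p_s\rangle^2\,ds.$$
Below, $c$ and $C$ denote positive constants that may change from line to line.

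## 2. Comparison with the free process

Let $\mathbb Q_x$, for $x=(q,p)$, be the law of the free process $p_t=p+\sigma W_t$, $\dot q_t=p_t$. By Girsanov's theorem and non-explosion, $\mathbb P_x=\mathcal Z_t\mathbb Q_x$ up to time $t$. Integrating the stochastic integral by parts gives
$$\begin{aligned}\sigma^2\log\mathcal Z_t={}&F(q_t)\cdot(p_t-p)-\int_0^t(DF(q_s)p_s)\cdot(p_s-p)\,ds\\&-\frac\gamma2\big(|p_t|^2-|p|^2-d\sigma^2t\big)-\frac12\int_0^t|F(q_s)-\gamma p_s|^2ds.\end{aligned}\tag{1}$$
Thus $\log\mathcal Z_t$ is bounded on bounded sets of paths and times. Put
$$\mathcal E=\mathcal E_t(x,x')=\frac{|q'-q-tp|^2}{t^3}+\frac{|p'-p|^2}t.$$
We use three standard Gaussian facts.

**(F1)** Under $\mathbb Q_x$, $X_t$ has a positive, jointly continuous density, bounded by $Ct^{-2d}e^{-3c_0\mathcal E}$ for some $c_0>0$.

**(F2)** Under $\mathbb Q_x$, on $[0,t]$ we have $q_s=m_s+\xi_s$. Here $m$ is the cubic polynomial with $(m_0,\dot m_0)=x$ and $(m_t,\dot m_t)=X_t$. The process $\xi$ is centred Gaussian and independent of $X_t$. Its law does not depend on $x$ and charges every $C^1$ ball around $0$. The variable $\Xi=t^{-1/2}\sup_s|\dot\xi_s|$ has a Gaussian tail, and its law does not depend on $t$.

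**(F3)** Fix $t,\varepsilon>0$. Then $\mathbb P_{(m_0,\dot m_0)}(\|q-m\|_{C^1[0,t]}<\varepsilon)$ has a positive lower bound as $m$ ranges over a bounded subset of $C^{1,1}[0,t]$. This follows from the Cameron–Martin formula and (1).

Let $\zeta$ be the exit time of $q_t$ from $D$.

**Lemma 4.** *There are $\lambda>0$ and $t_1\in(0,1]$ such that, for $x\in D\times\mathbb R^d$ and $0<t\le t_1$,*
$$\mathbb E_x[e^{-\lambda A_t};\,t<\zeta,\,X_t\in dx']\le\bar g_t(x,x')\,dx',\qquad \bar g_t=Ct^{-2d}e^{-c_0\mathcal E-t\langle p\rangle^2}.$$

*Proof.* Write $r=\langle p\rangle$ and $\mathcal E=\mathcal E_t(x,X_t)$, and work on $\{t<\zeta\}$. Both $F$ and $DF$ are bounded on $D$, and $|p|^2-|p_t|^2\le2|p||p_t-p|$. So (1) gives
$$\log\mathcal Z_t\le C_0(r|p_t-p|+tr^2+A_t)\le c_0\mathcal E+C_0'tr^2+C_0A_t.$$
By (F2), $\sup_{s\le t}|p_s-p|^2\le Ct(\mathcal E+\Xi^2)$. Hence $tr^2\le2A_t+Ct^2(\mathcal E+\Xi^2)$. With $\lambda=C_0+2(C_0'+1)$ we obtain
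$$\log\mathcal Z_t-\lambda A_t\le c_0\mathcal E-tr^2+Ct^2(\mathcal E+\Xi^2).$$
Choose $t_1$ so that $Ct_1^2\le c_0$ and $e^{Ct_1^2\Xi^2}$ is integrable. Now use (F1) and the independence of $\Xi$ and $X_t$. ∎

## 3. Crossings and the proof of Theorem 3

The next lemma uses Bulinskaya's argument and the Kac–Rice counting formula. See [8] for a related formula for piecewise smooth processes.

**Lemma 5.** *(i) From any $x\notin\Gamma^0$, almost surely, $X$ avoids $\Gamma^0$. The crossings form an infinite, locally finite set and alternate between entrances and exits.*

*(ii) For measurable $\Phi\ge0$,*
$$\mathbb E_\mu\sum_n\Phi(\tau_n,X_{\tau_n+\cdot})=\int_0^\infty dt\int j(dy)\,\mathbb E_y\Phi(t,X).\tag{2}$$

*(iii) If $\Sigma$ is compact, $x\in(D\times\mathbb R^d)\setminus\Gamma^0$ and $f\ge0$ is measurable, then*
$$\mathbb E_x\sum_{\substack{0<t<t_1\wedge\zeta\\ q_t\in\Sigma}}e^{-\lambda A_t}f(t,X_t)\le\int_0^{t_1}\!\int_{\Sigma\times\mathbb R^d}f(t,x')\,\bar g_t(x,x')\,|p'\cdot\mathsf n(q')|\,d\Sigma\,dp'\,dt.\tag{3}$$

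*Proof.* (i) The function $z_t=\phi(q_t)$ is $C^1$. Fix a compact interval $I\subset(0,\infty)$, and restrict to paths bounded by a fixed constant up to time $\max I$. By (1) and (F1), $X_t$ then has a bounded density, uniformly for $t\in I$. So the expectation of $\varepsilon^{-1}\int_I1_{|z_t|<\varepsilon}\,dt$ stays bounded as $\varepsilon\to0$.

If $z$ and $\dot z$ vanish together in the interior of $I$, this quantity tends to infinity. By Fatou's lemma, this has probability zero. All zeros of $z$ are therefore simple, so they are locally finite and alternate in direction. By (A), there are infinitely many.

Consequently, for continuous $f$ with compact support in $\{t>0\}$,
$$\sum_{t:\,z_t=0}f(t,X_t)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int f(t,X_t)\,|p_t\cdot\nabla\phi(q_t)|\,1_{|z_t|<\varepsilon}\,dt.\tag{4}$$
Also, $(2\varepsilon)^{-1}1_{|\phi|<\varepsilon}\,dq$ converges vaguely to $|\nabla\phi|^{-1}d\Sigma$.

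(iii) Insert the factor $e^{-\lambda A_t}1_{t<\zeta}$ in (4), and apply Fatou's lemma and Lemma 4. This gives an inequality between Radon measures, which extends to all measurable $f\geq0$.

(ii) Let $f$ in (4) be supported, in the space variable, in a compact set $K_0\subset\{p\cdot\nabla\phi\ne0\}$. Choose a compact neighbourhood $K_1$ of $K_0$ in the same open set. Consider the successive time intervals from a visit to $K_0$ until the next exit from $K_1$.

On each interval $z$ is monotone, so the interval contributes at most $\|f\|_\infty$ to the expression under the limit in (4). Each interval has length at least some fixed $s>0$ with conditional probability at least $1/2$. So the number of intervals begun before a given time is integrable.

Dominated convergence and stationarity show that the points $(t,X_t)$ with $z_t=0$ have intensity $dt\otimes(j^++j^-)$. The strong Markov property at the times $\tau_n$ gives (2). ∎

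**Lemma 6.** *There are a set $\mathcal R\subset\Gamma^-$, a probability $\nu$ and $\epsilon>0$ such that*
$$P(y,\cdot)\ge2\epsilon\nu\quad(y\in\mathcal R),\qquad\nu(\mathcal R)>0.$$
*For each compact $K$, the probability of hitting $\mathcal R$ during $(0,1)$ has a positive lower bound over starting points in $K$.*

*Proof.* Fix $q_*\in\Sigma$, and put $p_*=-\mathsf n(q_*)$ and $y_*=(q_*,p_*)$. Choose $t_*\in(0,1/4)$ so that $p\cdot\nabla\phi(q)<0$ whenever $|q-q_*|,|p-p_*|\le4t_*$. Put $x_*=(q_*+t_*p_*,p_*)$ and $\mathcal R=\Gamma^-\cap B(y_*,\varrho)$, with $\varrho$ small.

A cubic joining $y\in\mathcal R$ to $x'\in B(x_*,\varrho)$ in time $t_*$ is $C^1$-close to $q_*+sp_*$. So $\phi$ strictly decreases along it and along its small $C^1$ perturbations. By (F1), (F2) and (1),
$$\mathbb P_y(X_{t_*}\in dx',\ \text{no crossing in }(0,t_*])\ge c\,1_{B(x_*,\varrho)}(x')\,dx'.$$
The minorisation follows, with $\nu$ the law of $Y_0$ when $X_0$ is uniform on $B(x_*,\varrho)$.

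Next take a smooth curve $q_*+f(s)p_*$, $0\le s\le1$, with $|f|\le2t_*$, $f(0)=t_*$ and $f'(0)=1$. Choose $f$ with exactly two zeros, both interior, of slopes $-1$ and $1$. Every sufficiently $C^1$-close curve has its first entrance in $\mathcal R$. By (F3), $\nu(\mathcal R)>0$.

Finally, from $x\in K$ follow a cubic to $(q_*-t_*p_*,p_*)$ in time $1-2t_*$, and continue in a straight line until time 1. Every sufficiently $C^1$-close curve hits $\mathcal R$. Apply (F3) again. ∎

**Proof of Theorem 3.** (i) By (A), a fixed ball in phase space is visited at arbitrarily large times. Lemma 6 then shows that $\mathcal R$ is a small set visited infinitely often from every point. So the chain is Harris recurrent. It is aperiodic because $\nu(\mathcal R)>0$.

Let $f\ge0$ be bounded with $j^+(f)<\infty$, and let $Y^+$ be the first exit point. Compare two sums: the sum of $f$ over exits in $[0,t]$, and the sum over entrances in $[0,t]$ of $f$ at the next exit. They differ by at most $\|f\|_\infty$. By (2) and its analogue for exits,
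$$t\,\Big|j^+(f)-\int j^-(dy)\,\mathbb E_yf(Y^+)\Big|\le\|f\|_\infty.$$
Letting $t\to\infty$ shows that the next crossing maps $j^-$ to $j^+$. By symmetry it maps $j^+$ to $j^-$, so $jP=j$. A Harris recurrent chain has a unique $\sigma$-finite invariant measure up to a constant, and (i) follows.

(ii) This is the Palm inversion argument. Take $G\ge0$, and apply (2) to $\Phi(t,X)=1_{t\le s}1_{\tau_1>s-t}G(X_{s-t})$:
$$\mathbb E_\mu[G(X_s);\tau_0\le s]=\int j(dy)\,\mathbb E_y\int_0^{s\wedge\tau_1}G(X_t)\,dt.$$
Let $s\to\infty$.

(iii) The excursions $e_n=(X_{\tau_n+t})_{0\le t\le\tau_{n+1}-\tau_n}$ form a Markov chain with invariant measure $\int j(dy)\mathbb P_y(e_0\in\cdot)$. This chain is Harris recurrent, because the excursions ending in $\mathcal R$ form a recurrent set with a two-step minorisation.

The ratio ergodic theorem [9, Theorem 17.3.2] says that, for such a chain, the ratio of the partial sums of two integrable functions converges almost surely to the ratio of their integrals, from every starting point, provided the second integral is nonzero. Apply it to
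$$1_{\mathcal A}(Y_n)\int_{\tau_n}^{\tau_{n+1}}G(X_t)\,dt\qquad\text{and}\qquad1_{\mathcal A}(Y_n)1_{\mathcal B}(Y_{n+1}).$$
The first function is integrable by (ii). The second has positive integral by (2), since $\mathcal A$ and $\mathcal B$ are both visited infinitely often. If that integral is infinite, truncating the second function shows that the ratio tends to $0$. Summed over the excursions completed by time $s'_{N-1}$, the two functions give $\sum_{l<N}\int_{s_l}^{s_l'}G(X_t)\,dt$ and $N$. ∎

## 4. An exponential inequality for the number of entrances

In Sections 4–6, $\Sigma$ is compact of regularity $k\in(3/2,3]$. Choose $\phi$ of that regularity and locally constant outside a bounded set, so that its Hölder bounds are global. On $\Gamma^-$ define
$$a(y)=\langle p\rangle^{1-3/k}\le1,\qquad w(y)=1+\frac{\langle p\rangle^{-k/(2k-3)}}{|p\cdot\mathsf n(q)|}.$$

**Proposition 7.** *There is $c_2>0$ such that, for all $y\in\Gamma^-$,*
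$$\mathbb E_y\sup_n\,\exp\Big(c_2\sum_{i=1}^na(Y_i)-\lambda A_{\tau_n}\Big)\le2w(y).$$

Neither (G) nor (L) is needed here.

*Proof.* Let $\mathcal Gf(y)=\mathbb E_y\sum_{n\ge1}e^{-\lambda A_{\tau_n}}f(Y_n)$. Steps 1–4 prove that
$$\mathcal G(aw)\le C_2w.\tag{5}$$

**Step 1: reduction to an integral along a line.** Let $x=(q,p)\in(D\times\mathbb R^d)\setminus\Gamma^0$. Put
$$r=\langle p\rangle,\qquad t_0=r^{-2k/(2k-3)}\le r^{-2},\qquad h(t)=\phi(q+tp),\qquad\eta=\min(k-1,1).$$
Note that $(rt)^k\le t^{3/2}$ exactly when $t\le t_0$.

Let $t\le1$ and $x'\in\Gamma^-$. Both $\langle p'\rangle/r$ and its inverse are at most $1+\sqrt{\mathcal E}$. Moreover,
$$|p'\cdot\mathsf n(q')|\le C\big(|h'(t)|+|p'-p|+r|q'-q-tp|^\eta\big).$$
Hence
$$(aw)(x')\,|p'\cdot\mathsf n(q')|\le C(1+\mathcal E)^C\,r^{1-3/k}\big(|h'(t)|+t^{1/2}+t_0^{1/2}+rt^{3\eta/2}\big).$$
The part of $\Sigma$ in any ball of radius $\varrho$ has area at most $C\varrho^{d-1}$. Also $\operatorname{dist}(q+tp,\Sigma)\ge c|h(t)|$. Therefore
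$$\int_{\Sigma\times\mathbb R^d}t^{-2d}(1+\mathcal E)^Ce^{-c_0\mathcal E}\,d\Sigma\,dp'\le Ct^{-3/2}e^{-ch(t)^2/t^3}.$$
By (3), for every interval $I\subset(0,t_1)$,
$$\mathbb E_x\sum_{\tau_n\in I,\ \tau_n<\zeta}e^{-\lambda A_{\tau_n}}(aw)(Y_n)\le Cr^{1-3/k}\int_Ie^{-tr^2}\big(J(t)+rt^{3(\eta-1)/2}\big)\,dt,\tag{6}$$
where
$$J(t)=\big(|h'(t)|+t^{1/2}+t_0^{1/2}\big)\,t^{-3/2}e^{-ch(t)^2/t^3}.$$
The second term in (6) contributes at most $Cr^{1-3/k}r^{2-3\eta}\le C$. Indeed, the exponent of $r$ is $3(2-k-1/k)$ for $k\le2$ and $-3/k$ for $k\ge2$.

To bound the integral of $J$ we use Taylor's formula. On an interval of length $\ell$, the Taylor polynomial $Q$ of $h$ at the left endpoint, of degree at most $\lceil k\rceil-1\le2$, satisfies
$$|h-Q|\le C(r\ell)^k,\qquad|h'-Q'|\le C(r\ell)^k/\ell.\tag{7}$$
We also use that $\int|g'|e^{-cg^2}dt\le C$ for any function $g$ with at most two intervals of monotonicity.

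**Step 2: times $t\ge t_0$.** Let $s=2^it_0$ with $i\ge0$, and put $\ell=s^{3/(2k)}/r\le s$. Cover $[s,2s]$ by at most $2s/\ell$ subintervals of length at most $\ell$. On each of them, (7) gives, with $g=Q/s^{3/2}$,
$$J\le C(|g'|+1/\ell)e^{-cg^2}.$$
So the integral of $J$ over each subinterval is at most $C$, and $\int_s^{2s}J\le Crs^{1-3/(2k)}$. Since $k>3/2$, summing over the dyadic scales gives
$$\int_{t_0}^\infty e^{-tr^2}J\,dt\le C\sum_srs^{1-3/(2k)}e^{-sr^2}\le Cr^{3/k-1}.$$
These times therefore contribute at most $C$ to (6).

**Step 3: times $t\le t_0$.** Suppose first that $x\in\Gamma^-$. The Taylor polynomial of $h$ at $0$ is $Q=vt+v't^2$, with $|v|\ge c|p\cdot\mathsf n(q)|$. By (7), $|h-Q|\le Ct^{3/2}$ and $|h'-Q'|\le Ct^{1/2}$.

Put $g=Q/t^{3/2}=vt^{-1/2}+v't^{1/2}$. This function has at most two intervals of monotonicity. Since $Q'=t^{3/2}g'+\frac32t^{1/2}g$ and $t\le t_0$,
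$$J\le C\big(|g'|+t_0^{1/2}t^{-3/2}\big)e^{-cg^2}.$$
The function $\tilde g=|v|t^{-1/2}-|v'|t^{1/2}$ is monotone, with $|\tilde g|\le|g|$ and $|\tilde g'|\ge|v|t^{-3/2}/2$. So $\int t^{-3/2}e^{-cg^2}dt\le C/|v|$, and
$$\int_0^{t_0}J\,dt\le C\big(1+t_0^{1/2}/|v|\big)\le Cw(x).$$

Suppose instead that $|q|=r_0+1$. For $t\le t_0$ we have $|tp|\le1/2$, so $|h(t)|\ge c$. Also $|h'|\le Cr\le Ct^{-1/2}$. Thus $J\le Ct^{-2}e^{-c/t^3}$ and $\int_0^{t_0}J\,dt\le C$.

**Step 4: later times and excursions out of $D$.** For $I=[t_1/2,t_1)$, the right side of (6) is bounded uniformly in $x$, because $J\le Cr$ on $I$. We have $A_t\ge t$ before $\zeta$. The Markov property at the times $it_1/2$ then shows that the entrances in $[t_1,\zeta)$ contribute at most $C\sum_ie^{-\lambda it_1/2}$. Altogether,
$$\mathbb E_x\sum_{0<\tau_n<\zeta}e^{-\lambda A_{\tau_n}}(aw)(Y_n)\le\begin{cases}Cw(x),&x\in\Gamma^-,\\ C,&|q|=r_0+1.\end{cases}$$

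After leaving $D$, the process must hit $\{|q|=r_0+1\}$ before it can reach $\Sigma$ again. Each trip from $\Sigma$ or from that sphere to $\partial D$ has length at least 1, and so adds at least 1 to the clock. By the strong Markov property, the entrances after $\zeta$ contribute at most $C\sum_{i\ge1}e^{-\lambda i}$. This proves (5).

**Step 5: exponentiation.** We use a weighted form of Khasminskii's argument. Let $\varepsilon=\min(1,1/(2C_2))$. Since $A$ is nondecreasing, for every $n$,
$$e^{-\lambda A_{\tau_n}}\prod_{i=1}^n(1+\varepsilon a(Y_i))\le1+\sum_{m\ge1}\varepsilon^m\sum_{1\le i_1<\dots<i_m}e^{-\lambda A_{\tau_{i_m}}}\prod_{l=1}^ma(Y_{i_l}).$$
The right side does not depend on $n$. By the strong Markov property, its expectation is $\sum_{m\ge0}\varepsilon^m\mathcal G_a^m1(y)$, where $\mathcal G_af=\mathcal G(af)$. By (5) and $1\le w$, this is at most $2w(y)$. Finally, $1+\varepsilon a\ge e^{\varepsilon a/2}$. ∎

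## 5. Control of the clock and of the entrance speeds

For a compact set $K$ with nonempty interior, put
$$L_t=\int_0^t1_K(X_s)\,ds,\qquad S_u=\inf\{t:L_t>u\},\qquad\Theta_t=A_t+\max_{\tau_n\le t}\langle p_{\tau_n}\rangle^2.$$
An empty maximum is $0$. By (A), $S_u<\infty$ almost surely.

**Lemma 8.** *Under (G) or (L), there are $K$, $C_1$ and a locally bounded $M$ such that*
$$\mathbb P_x(\Theta_{S_u}>C_1u)\le M(x)e^{-u/2}\qquad(u\ge1,\ x\notin\Gamma^0).$$
*Under (L) one can take $M=\Psi$.*

*Proof under (L).* Enlarge $K$ so that it has interior. The process $\Psi(X_t)e^{\theta A_t-bL_t}$ is a nonnegative supermartingale. It stays below $e^u$ except with probability at most $\Psi(x)e^{-u}$. When it stays below $e^u$,
$$\theta A_t+\theta1_D(q_t)\langle p_t\rangle^2\le(b+1)u\qquad\text{for all }t\le S_u.$$

*Proof under (G).* **Step 1: a stationary bound.** We use the forward–backward martingale decomposition of Lyons and Zheng [11]. Take $\chi\in C_c^\infty(\mathbb R^d)$ with $1_D\le\chi\le1$. Put $g=\chi(q)|p|^2/2$ and
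$$N_t=g(X_t)-g(X_0)-\int_0^t\mathcal Lg(X_s)\,ds,\qquad I_t=\int_0^t\chi(q_s)|p_s|^2ds.$$
The local martingale $N$ has bracket at most $\sigma^2I$. Hence $\mathbb E_\mu\exp(\frac\beta2N_t-\frac{\beta\gamma}4I_t)\le1$.

Under $\mathbb P_\mu$, the reversed path $(q_{t-s},-p_{t-s})_{s\le t}$ has the same law as $(X_s)_{s\le t}$; see [1, §2.5.4]. So the same bound holds for $\hat N_t$, the functional $N_t$ evaluated on the reversed path.

The part of $\mathcal Lg$ that is even in $p$ is $\gamma\chi(d/\beta-|p|^2)$. Therefore
$$N_t+\hat N_t=2\gamma\int_0^t\chi(q_s)(|p_s|^2-d/\beta)\,ds.$$
The Cauchy–Schwarz inequality gives
$$\mathbb E_\mu\exp\Big(\frac\gamma4\int_0^t\chi(q_s)(\beta|p_s|^2-2d)\,ds\Big)\le1.$$
Choose $\theta,b>0$ and $K$ so that $\frac\gamma4\chi(\beta|p|^2-2d)\ge\theta1_D\langle p\rangle^2-b1_K$. Then
$$\mathbb E_\mu e^{\theta A_t-bL_t}\le1\qquad(t\ge0).\tag{8}$$

**Step 2: the random time $S_u$.** We discard three events.

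* By (8) and a union bound, the probability that $\theta A_i>bL_i+2u$ for some integer $i\le e^u+1$ is at most $Ce^{-u}$.
* By (2), the probability of an entrance before time $e^u$ with $\langle p\rangle^2>C'u$ is at most $e^uj(\langle p\rangle^2>C'u)$. Since $j$ has Gaussian tails, this is at most $Ce^{-u}$ for large $C'$.
* Stationarity gives
$$t\,\mathbb P_\mu(X_0\in K,\,L_t\le u)=\mathbb E_\mu\int_0^t1_{L_{s+t}-L_s\le u}\,dL_s\le\mathbb E_\mu\int_0^t1_{L_t-L_s\le u}\,dL_s\le u.$$
So $\mathbb P_\mu(X_0\in K,\,S_u>e^u)\le ue^{-u}$.

If $X_0\in K$ and none of these events occurs, take $i=\lceil S_u\rceil$, for which $L_i\le u+1$. It follows that, for some $C_3$,
$$\mathbb P_\mu(X_0\in K,\ \Theta_{S_u}>C_3u)\le Ce^{-u/2}.\tag{9}$$

**Step 3: an arbitrary starting point.** We use the Harnack inequality [2, Theorem 2.15 and the following remark]. For each compact $K'\subset\mathbb R^{2d}$, every nonnegative distributional solution of $\partial_tv=\mathcal Lv$ on $(0,\infty)\times\mathbb R^{2d}$ satisfies
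$$\sup_{K'}v(1,\cdot)\le C_{K'}\inf_{K'}v(2,\cdot).$$
This applies to $v(t,x)=\mathbb E_xf(X_t)$ for bounded continuous $f\ge0$. Indeed, $v$ is the bounded increasing limit of the corresponding expectations killed outside large balls, and these solve the equation by [2, Theorem 2.10]. Hence, for a locally bounded $M_1$,
$$\mathbb P_x(X_1\in\cdot)\le M_1(x)\,\mathbb P_\mu(X_0\in K,\,X_2\in\cdot).$$

Let $\Theta^{(s)}$ denote $\Theta_{S_u}$ computed from the shifted path $X_{s+\cdot}$. Pathwise,
$$\Theta_{S_u}\le\Theta_1+\Theta^{(1)},\qquad\Theta^{(2)}\le\Theta_{S_{u+2}}.$$
By the Markov property and (9), $\mathbb P_x(\Theta^{(1)}>C_3(u+2))\le CM_1(x)e^{-u/2}$.

It remains to bound $\Theta_1$. By Itô's formula,
$$\exp\Big(\frac\beta2H(X_t)+\frac\gamma4\int_0^t(\beta|p_s|^2-2d)\,ds\Big)$$
is a nonnegative local martingale. It stays below $e^u$ except with probability at most $e^{\beta H(x)/2-u}$. Since $V$ is bounded on $\overline D$, we then have $|p_t|^2+\int_0^t|p_s|^2ds\le Cu$ at every $t\le1$ with $q_t\in\overline D$. Thus $\Theta_1\le Cu$. ∎

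## 6. Proof of Theorem 1

We use Nummelin's splitting [9, Chapter 5]. At each visit to $\mathcal R$, with probability $\epsilon$ the next state is drawn from $\nu$; the index of that next state is called a *regeneration*. Let $T\ge1$ be the first regeneration, and put $\tilde P=P-\epsilon1_{\mathcal R}\otimes\nu$. Then $\mathbb P_y(T>n)=\tilde P^n1(y)$.

**The tail of $T$.** Put $u=c_1n^\alpha$, with $c_1$ small. We may assume $u\ge1$. On the event $\{\tau_n\le S_u,\ \Theta_{S_u}\le C_1u\}$, for all $i\le n$,
$$a(Y_i)\ge(C_1u)^{(1-3/k)/2}=(C_1u)^{1-1/\alpha}.$$
So on this event, if $c_1$ is small enough,
$$c_2\sum_{i=1}^na(Y_i)-\lambda A_{\tau_n}\ge\big(c_2c_1^{-1/\alpha}C_1^{1-1/\alpha}-\lambda C_1\big)u\ge u.$$
Proposition 7 and Lemma 8 give
$$\mathbb P_y(\tau_n\le S_u)\le(M(y)+2w(y))e^{-u/2}.\tag{10}$$

Let $\vartheta_1$ be the hitting time of $K$, and let $\vartheta_{i+1}=\inf\{t\ge\vartheta_i+1:X_t\in K\}$. Since $L_{\vartheta_i+1}\le i$, we have $\vartheta_i+1\le S_u$ for $i\le u$.

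By Lemma 6, each interval $(\vartheta_i,\vartheta_i+1)$ contains a visit to $\mathcal R$ with conditional probability at least $c$. By comparison with a binomial variable, there are at least $c'u$ visits to $\mathcal R$ before $S_u$, except with probability $Ce^{-cu}$.

If $\tau_n>S_u$, all these visits have index less than $n$. The probability that the first $m$ visits produce no regeneration is $(1-\epsilon)^m$. Together with (10), this gives
$$\mathbb P_y(T>n)\le C(M(y)+w(y))e^{-cn^\alpha}.\tag{11}$$
Since $\tilde P(y_*,\cdot)\ge\epsilon\nu$, we also get
$$\bar t_n:=\mathbb P_\nu(T>n)\le\epsilon^{-1}\mathbb P_{y_*}(T>n+1)\le Ce^{-cn^\alpha}.$$
Thus $\sum_{i\ge0}\nu\tilde P^i/\mathbb E_\nu T$ is an invariant probability. By Theorem 3(i), $Z<\infty$ and this probability is $\pi$. It follows that
$$\mathbb P_\pi(T>n)=\frac1{\mathbb E_\nu T}\sum_{i\ge n}\bar t_i\le Ce^{-cn^\alpha}.\tag{12}$$

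**Renewal.** Let $u_n$ be the probability under $\mathbb P_\nu$ that $n$ is a regeneration, with $u_0=1$ and $u_{-1}=0$. Then
$$\sum_{n\ge0}(u_n-u_{n-1})z^n=\Big(\sum_{n\ge0}\bar t_nz^n\Big)^{-1}.$$
The series $\sum\bar t_nz^n=(1-\mathbb E_\nu z^T)/(1-z)$ has no zero in the closed unit disc, because $\mathbb P_\nu(T=1)=\epsilon\nu(\mathcal R)>0$.

If $\alpha=1$, its reciprocal is analytic in a larger disc. If $\alpha<1$, the series belongs to the convolution algebra $\ell^1(\mathbb N,e^{c'n^\alpha})$ for small $c'$. The characters of this algebra are the evaluations at points of the closed unit disc, so the reciprocal also belongs to it (the Wiener–Gelfand lemma). In both cases,
$$|u_n-1/\mathbb E_\nu T|\le Ce^{-cn^\alpha}.$$

Decomposing at the last regeneration gives $\nu P^n=\sum_{i\le n}u_{n-i}\,\nu\tilde P^i$. Splitting this sum at $n/2$ gives $\|\nu P^n-\pi\|\le Ce^{-cn^\alpha}$. Decomposing at the first regeneration gives
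$$\|P^n(y,\cdot)-\pi\|\le2\,\mathbb P_y(T>n/2)+\sup_{i\ge n/2}\|\nu P^i-\pi\|.$$
The two bounds of Theorem 1 now follow from (11) and (12). ∎

## 7. Proof of Theorem 2

Superscripts on $q$, $p$ and $W$ now denote coordinates. Take
$$V(q)=U(q^1)+\tfrac12\sum_{i\ge2}(q^i)^2,$$
where $U$ is smooth, even and convex, vanishes on $[-3,3]$, and tends to infinity. Then $V\to\infty$ and $(1+|\nabla V|)e^{-\beta V}$ is integrable, so (A) and (G) hold [1, §2.2]. Under $\mathbb P_\mu$ the pairs $(q^i,p^i)$ are independent processes.

Take a smooth bounded domain that coincides with $\{q^2<0\}$ in the cube $[-2,2]^d$. Modify it inside this cube to obtain
$$\{q^2<h(q^1)\chi_0(q^3,\dots,q^d)\}.$$
Here $\chi_0$ is a smooth cutoff with values in $[0,1]$, supported in $(-2,2)^{d-2}$ and equal to 1 near $[-1,1]^{d-2}$; for $d=2$ it is the constant 1. The function $h=\sum_mh_m$ will satisfy $|h|\le1$, with $h_m$ smooth and supported in $I_m=(2^{-m},2^{1-m})$.

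We need two estimates.

**A lower bound for the mixing coefficient.** For a Borel set $E\subset\Gamma^-$, formula (2) gives
$$\begin{aligned}\operatorname{mix}(n)&\ge\mathbb P_\pi(Y_0\in E,Y_n\in E)-\pi(E)^2\\&\ge Z^{-1}\mathbb P_\mu(\exists i:\ \tau_i\le1,\ Y_i\in E,\ Y_{i+n}\in E)-\pi(E)^2.\end{aligned}\tag{13}$$

**A tube estimate.** For $\delta\le1$, let $B_\delta=[-\delta^{3/2},\delta^{3/2}]\times[-\delta^{1/2},\delta^{1/2}]$. There is $c_*>0$ with the following property. From any point of $B_\delta$, with probability at least $c_*$, the pair $(q^2,p^2)$ stays in $4B_\delta$ during $[0,\delta]$ and ends in $B_\delta$.

For the free process and $\delta=1$, this follows by staying close to the cubic that joins the starting point to $(0,0)$. Scaling gives all $\delta$, and (1) transfers the bound to the Langevin process.

The stationary mass of $B_\delta$ is at least $c\delta^2$. Iterate the estimate $\lceil1/\delta\rceil$ times, with $\delta=\Lambda/R^2$ and $\Lambda$ a large constant. For large $R$ this gives
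$$\mathbb P_\mu\Big(\sup_{t\le1}|q^2_t|\le4\Lambda^{3/2}R^{-3}\Big)\ge e^{-\beta R^2/4}.\tag{14}$$
This is the small-ball scaling of integrated Brownian motion; compare [12].

### Proof of (a)

A particle of speed about $R$, confined to the tube in (14), will sweep about $R$ times over about $R^{3/k}$ ripples of the boundary.

Fix cutoffs $\psi_m\in C_c^\infty(I_m;[0,1])$, each equal to 1 on a subinterval. Put
$$h_m(x)=5\Lambda^{3/2}R_m^{-3}\,\psi_m(x)\sin(\varepsilon_mR_m^{3/k}x).$$
If $\varepsilon_mR_m^{3/k}\ge1$, then $\|h_m\|_{C^k}\le C_m\varepsilon_m^k$, where $C_m$ does not depend on $R_m$. First choose $\varepsilon_m$ so that this bound is at most $2^{-m}$. Then $h\in C^k$.

The numbers $R_m\ge m+3$ will be chosen large below. Once they are chosen, take $U$ with $U(m+3)\ge2R_m^2$ for all $m\geq1$.

Write $R=R_m$, $\ell=m+3$ and $H_1=U(q^1)+(p^1)^2/2$.

**Keeping the energy high.** With $\mu$-probability at least $ce^{-5\beta R^2/4}$, initially $|q^1|\le1$ and $H_1\in[\frac98R^2,\frac54R^2]$. We have
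$$dH_1=\gamma(\beta^{-1}-(p^1)^2)\,dt+\sigma p^1dW^1,$$
and $|p^1|\le2R$ as long as $H_1\le2R^2$. By Doob's inequality there is $s\in(0,1]$, independent of $U$ and $R$, such that with conditional probability at least $1/2$,
$$R^2\le H_1\le2R^2\quad\text{and}\quad\sigma|W^1|\le1\qquad\text{on }[0,s].\tag{15}$$

**Counting the sweeps.** On the event (15), $|q^1|\le\ell$. Write $p^1=f+e$, where
$$f(t)=p_0^1-\int_0^tU'(q^1_{t'})\,dt',\qquad e(t)=-\gamma(q^1_t-q^1_0)+\sigma W_t^1.$$
Then $|e|\le C\ell$ and $|f|\le CR$.

Let $I\subset[0,s]$ be an interval on which $q^1$ does not vanish. Then $f$ is monotone on $I$. Convexity gives $U(q^1)\le\ell|U'(q^1)|$, so $\int_IU(q^1)\le C\ell R$.

The function $f$ changes sign at most once on $I$. Its integral over any subinterval is at most $C\ell$ in absolute value, since $f=\dot q^1-e$. Hence $\int_I|p^1|\le C\ell$ and $\int_I(p^1)^2\le C\ell R$. Altogether,
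$$R^2|I|\le\int_IH_1\le C\ell R.$$
So for $R$ large, $q^1$ has at least $cR/\ell$ zeros in $[0,s]$. Since $p^1\ne0$ when $|q^1|\le3$, all but two of these zeros belong to distinct complete sweeps of $[-1,1]$.

**Conclusion.** Intersect (15) with the event in (14), and with the event that $|q^i|\le1$ on $[0,1]$ for all $i\ge3$. By independence, the intersection has probability at least $ce^{-3\beta R^2/2}$.

On it, each sweep produces at least $c_m'R^{3/k}$ sign changes of $q^2-h(q^1)$. So there are more than
$$n_m=\lfloor c_mR_m^{1+3/k}\rfloor$$
entrances in $[0,s]$, all in $E=\Gamma^-\cap\{H_1\ge R^2\}$. The constants $c_m,c_m'>0$ do not depend on $U$ or on the sequence $(R_m)$.

Since $\Sigma$ is compact, $\pi(E)\le Ce^{-0.9\beta R^2}$. By (13), for all large $m$,
$$\operatorname{mix}(n_m)\ge ce^{-1.5\beta R_m^2}-Ce^{-1.8\beta R_m^2}\ge e^{-2\beta R_m^2}.$$
Finally $\alpha(1+3/k)=2$, so $R_m^2\le(2n_m/c_m)^\alpha$. Choose each $R_m$ so large that $n_m\ge m$ and $\omega(n_m)\ge2\beta(2/c_m)^\alpha$. ∎

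### Proof of (b)

Fix any admissible $U$, a number $k'\in(k,3/2)$, and $\psi\in C_c^\infty((1,2);[0,1])$ equal to 1 on a subinterval. For $m\ge2$ and $\delta=2^{-m}$, put
$$h_m(x)=5\delta^{3/2}\psi(x/\delta)\sin(\delta^{-3/(2k')}x).$$
The norms $\|h_m\|_{C^k}\le C\delta^{\frac32(1-k/k')}$ are summable, so $h\in C^k$.

Consider the event that $q^1_0\in[0,\delta]$ and that, throughout $[0,\delta]$,
$$p^1\in[2,4],\qquad(q^2,p^2)\in4B_\delta,\qquad|q^i|\le1\quad(i\ge3).$$
By independence and the tube estimate, its $\mathbb P_\mu$-probability is at least $c\delta^3$.

On this event $q^1$ sweeps $I_m$ monotonically. For large $m$ this produces more than $n_m=\lfloor c\,\delta^{1-3/(2k')}\rfloor$ consecutive entrances in
$$E=\{y\in\Gamma^-:\ q\in[-1,1]^d,\ q^1\in I_m,\ |p^1|\le4,\ |p^2|\le4\delta^{1/2}\}.$$
On $E$ we have $|p\cdot\mathsf n|\le4\delta^{1/2}+4\|h_m'\|_\infty$, which tends to $0$. Hence $\pi(E)=o(\delta^{3/2})$.

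By (13), $\operatorname{mix}(n_m)\ge c\delta^3$ for large $m$. Since $n_m$ grows like a positive power of $1/\delta$, this proves (b). ∎

## References

1. T. Lelièvre, M. Ramil, J. Reygner, *Estimation of statistics of transitions and Hill relation for Langevin dynamics*, arXiv:2206.13264.
2. T. Lelièvre, M. Ramil, J. Reygner, *A probabilistic study of the kinetic Fokker–Planck equation in cylindrical domains*, J. Evol. Equ. 22 (2022); arXiv:2010.10157.
3. M. Baudel, A. Guyader, T. Lelièvre, *On the Hill relation and the mean reaction time for metastable processes*, arXiv:2008.09790.
4. M. Ramil, *Fundamentals of potential theory for a hypoelliptic process*, arXiv:2610.21781.
5. L. Niebel, L. Valentini, *Sharp kinetic trace theory*, arXiv:2607.24708.
6. H. P. McKean, *A winding problem for a resonator driven by a white noise*, J. Math. Kyoto Univ. 2 (1963), 227–235.
7. A. Lachal, *Les temps de passage successifs de l'intégrale du mouvement brownien*, Ann. Inst. H. Poincaré Probab. Statist. 33 (1997), 1–36.
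8. K. Borovkov, G. Last, *On Rice's formula for stationary multivariate piecewise smooth processes*, arXiv:1009.3885.
9. S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
10. E. Nummelin, P. Tuominen, *Geometric ergodicity of Harris recurrent Markov chains with applications to renewal theory*, Stochastic Process. Appl. 12 (1982), 187–202.
11. T. Lyons, W. Zheng, *A crossing estimate for the canonical process on a Dirichlet space and a tightness result*, Astérisque 157–158 (1988).
12. D. Khoshnevisan, Z. Shi, *Chung's law for integrated Brownian motion*, Trans. Amer. Math. Soc. 350 (1998).
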